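\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\Qb{{\overline{\mathbb{Q}}}}
\def\uf{\underline{f}}
\def\of{\overline{f}}
\def\ol{\overline{\lambda}}
\def\ind#1{{\mathbf 1}_{\{#1\}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Stochastic Local Intensity Loss Models\\ by a Contraction on Intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a calibrated Stochastic Local Intensity (SLI) model, the default rate is divided by a conditional expectation, which makes the equation non-linear in the sense of McKean. \citet{ALL} proved that this equation and its martingale problem are well posed. They obtain existence as a limit of interacting particle systems and uniqueness by a separate argument. We give a short proof of their theorem, in which strong existence and pathwise uniqueness come from one application of Banach's fixed point theorem to the intensity process. The contraction estimate follows in a few lines from the calibration identity. The same estimate shows that the particle system converges at rate $1/\sqrt N$ for every initial law, which these authors had left open.

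\medskip
\noindent{\bf Keywords:} Stochastic local intensity model, Non-linear SDE, Thinning, Martingale problem, Interacting particle systems.\\
{\bf AMS classification (2020):} 60H10, 60G55, 91G40.
\end{abstract}

\section{Introduction}

A common way to calibrate a model is to start from a Markov process that has the marginal laws implied by the market, and to add a random factor without changing these laws. For a stock, the Markov process is the local volatility model of \citet{Dupire}, and the result of \citet{Gyongy} indicates that the factor should be normalized by a conditional expectation given the stock price. The resulting non-linear SDE is delicate, see for example \citet{LSZ} or \citet{Mustapha}.

This paper deals with the credit risk version of the problem. Let $X_t\in\cL_M:=\{0,\dots,M\}$ count the defaults in a basket of $M$ names, and fix a maturity $T>0$. The Markov model is now a chain that jumps from $x$ to $x+1$ at rate $\lambda(t-,x)$, see \citet{Schonbucher}. The local intensity $\lambda:\R_+\times\cL_M\to\R_+$ is c\`adl\`ag in time and satisfies $\lambda(\cdot,M)=0$. We write $\ol>0$ for its supremum on $[0,T]\times\cL_M$. In an SLI model, such as the one of \citet{Arnsdorf}, the jump rate becomes
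\begin{equation}\label{rate}
\Lambda_t=\frac{\lambda(t-,X_{t-})f(Y_{t-})}{\E[f(Y_{t-})|X_{t-}]},
\end{equation}
where $Y$ is a jump diffusion whose coefficients depend on $X$, and $f$ is a continuous function with $0<\uf\le f\le\of<\infty$. This rate is bounded by
$$c:=\ol\;\of/\uf,$$
and it is designed to satisfy the calibration identity
\begin{equation}\label{calib}
\E[\Lambda_t|X_{t-}]=\lambda(t-,X_{t-}).
\end{equation}

The main theorem of \citet{ALL} states that this model exists and is unique, in both the weak and the strong sense. Their proof freezes the law in the denominator of~\eqref{rate}, which gives a map on probability measures. Their contraction estimate for this map uses that one of the two measures is already a fixed point, in order to cancel a division by $\P(X_t=x)$. Existence is therefore proved beforehand, by building a particle system, showing that its empirical measures are tight, and identifying their limit points. More recently, \citet{LL} have combined the Cox construction with fixed point theorems to allow more general factors and jump sizes. Their factor is exogenous, so they do not cover the feedback of $X$ on $Y$.

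Our first purpose is to prove the theorem of \citet{ALL} with a single contraction. We take as unknown the random process $\Lambda$ itself. From $\Lambda$ we build $X$ by thinning, then $Y$, and we evaluate the right-hand side of~\eqref{rate}. The denominator is then always a true conditional expectation of the numerator. Thus~\eqref{calib} holds at every step of the iteration, and not only at the fixed point. This gives a global Lipschitz bound in $L^1$ (Lemma~\ref{key}), and no particle system, compactness or weak limit is needed. Besides standard stochastic calculus, we only use two classical facts on equations whose coefficients do not depend on the law: an SDE can be solved from one jump time to the next, and a solution of a martingale problem is a weak solution of the SDE. The original proof relies on both of them too.

Several ingredients are borrowed. Coupling two processes through the same marked Poisson points until they first disagree is the method of \citet[Section~3.4]{ALL}. Iterating in $L^1$ on intensities over a fixed Poisson measure is how \citet{BM} construct non-linear Hawkes processes, and \citet{Graham} uses $L^1$ contractions for McKean-Vlasov equations with jumps. Lemma~\ref{key} belongs to a known family of stability estimates for conditional expectations, see \citet{CP}, the computation in \citet[Section~3.4]{ALL}, and the entropy bounds that \citet{Arnese} uses for diffusions. Our contribution is the choice of a map to which such an estimate applies everywhere, and the direct derivation of the estimate from~\eqref{calib}.

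Our second purpose is to apply the same lemma to the particle system. The rate $1/\sqrt N$ is proved in \citet[Proposition~10]{ALL} when $X_0$ charges every point of $\cL_M$, and their Remark~12 leaves open the practical case of a deterministic $X_0$. We obtain this rate for all initial laws. (Numbers refer to the arXiv version of their paper.)

Section~\ref{sec_setting} states the theorem, and Sections~\ref{sec_key}--\ref{sec_mp} prove it. Section~\ref{sec_speed}, which the proof does not use, treats the particle system.

\section{The SLI model with a real valued factor}

\subsection{Setting and main result}\label{sec_setting}

We work on a space $(\Omega,\cF,(\cF_t)_{t\ge0},\P)$ satisfying the usual conditions. It carries an $\cF_0$-measurable pair $(X_0,Y_0)$ with law $\cL_{init}$ on $\cL_M\times\R$, an $(\cF_t)$-Brownian motion $W$, and an $(\cF_t)$-Poisson measure on $\R_+\times[0,1]$ with intensity $c\,dt\,du$ and atoms $(T^k,U^k)_{k\ge1}$, $T^1<T^2<\cdots$. We call these three objects the \emph{data}. They are independent \citep[Theorem~II.6.3]{IW}, so $\cL_{init}$ determines their joint law. For a predictable $H\ge0$, the compensation formula reads
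\begin{equation}\label{comp}
\E\sum_{k,\,T^k\le t}H(T^k,U^k)=c\,\E\int_0^t\!\!\int_0^1H(s,u)\,du\,ds.
\end{equation}

For an adapted c\`adl\`ag process $(X,Y)$ with values in $\cL_M\times\R$, we set
\begin{equation}\label{defI}
\cI(X,Y)_t=\frac{\lambda(t-,X_{t-})f(Y_{t-})}{\varphi(t,X_{t-})},\qquad \varphi(t,x)=\E[f(Y_{t-})|X_{t-}=x],
\end{equation}
with $0-=0$, and $\varphi(t,x)=\uf$ when $\P(X_{t-}=x)=0$. The last convention is harmless, because by~\eqref{comp} almost surely no $(T^k,X_{T^k-})$ is such a pair $(t,x)$. The function $\varphi$ is Borel by Fubini's theorem, so $\cI(X,Y)$ is predictable, and it takes values in $[0,c]$ on $[0,T]$. The SLI equation is
\begin{equation}\label{sde}
\begin{cases}
X_t=X_0+\sum_{k,\,T^k\le t}\ind{cU^k\le\cI(X,Y)_{T^k}},\\[3pt]
Y_t=Y_0+\int_0^tb(s,X_s,Y_s)ds+\int_0^t\sigma(s,X_s,Y_s)dW_s+\int_0^t\gamma(s-,X_{s-},Y_{s-})dX_s.
\end{cases}
\end{equation}
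A solution is \emph{strong} if it is adapted to the augmented filtration generated by the data.

\begin{hypo}\label{hyp}\leavevmode
\begin{enumerate}
\item The coefficients $b,\sigma,\gamma:\R_+\times\cL_M\times\R\to\R$ are Borel. On each bounded time interval, $|b|+|\sigma|+|\gamma|\le C(1+|y|)$ for some constant $C$.
\item For each $x\in\cL_M$, the equation $dY_t=b(t,x,Y_t)dt+\sigma(t,x,Y_t)dW_t$ has a pathwise unique strong solution from every deterministic starting time and position.
\item As $z\to y$, $\gamma(s,x,z)$ tends to $\gamma(t,x,y)$ when $s\downarrow t$, and to a limit $\gamma(t-,x,y)$ when $s\uparrow t$, $s<t$.
\end{enumerate}
\end{hypo}

Let $E$ be the Skorokhod space of c\`adl\`ag paths $[0,T]\to\cL_M\times\R$ whose first component is nondecreasing. A probability $\Q$ on $E$ solves the Martingale Problem if, under $\Q$, the coordinate process has initial law $\cL_{init}$ and
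\begin{align}\label{mp}
h(X_t,Y_t)-h(X_0,Y_0)&-\int_0^t\Big\{b(s,X_s,Y_s)\partial_yh(X_s,Y_s)+\tfrac12\sigma^2(s,X_s,Y_s)\partial_y^2h(X_s,Y_s)\nonumber\\
&+\frac{\lambda(s,X_s)f(Y_s)}{\E_\Q[f(Y_s)|X_s]}\big[h(X_s+1,Y_s+\gamma(s,X_s,Y_s))-h(X_s,Y_s)\big]\Big\}ds
\end{align}
is a martingale for every $h\in\cC^{0,2}(\R^2,\R)$ such that $h$, $\partial_yh$ and $\partial^2_yh$ are bounded. A c\`adl\`ag path has countably many jumps, and a c\`adl\`ag process has countably many fixed discontinuities. Hence~\eqref{mp} is unchanged if we use $\cI(X,Y)_s$ as the jump rate and $\gamma(s-,X_{s-},Y_{s-})$ as the jump of $Y$.

\begin{thm}[\citealp{ALL}, Theorem~4]\label{main}
Suppose that Hypothesis~\ref{hyp} holds and that $Y_0$ has finite moments of all orders. Then Equation~\eqref{sde} has a strong solution $(X_t,Y_t)_{t\ge0}$, which is pathwise unique. Its law $\Qb$ on $E$ is the only solution of the Martingale Problem~\eqref{mp}.
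\end{thm}

\begin{remark}
We have made two conventions of the original statement explicit.

(i) The second item of Hypothesis~\ref{hyp} is displayed there for the starting time $0$, but it is applied from the jump times (in their Appendix~B). It holds from all starting times under the Lipschitz and H\"older condition that they give, and for time-homogeneous coefficients the two readings agree. With the starting time $0$ alone the theorem would be false, see Appendix~\ref{app_time}.

(ii) The Martingale Problem is stated there with $h\in\cC^{0,2}$ and verified for bounded test functions. Some restriction is needed for~\eqref{mp} to be integrable. We prove uniqueness from bounded test functions only. We also show that, under $\Qb$, \eqref{mp} is a local martingale for every $h\in\cC^{0,2}$, and a martingale when $h$ and $\partial_yh$ have polynomial growth.
\end{remark}

We first record that $Y$ is determined by $X$. This is the usual construction between jump times, and we recall it in Appendix~\ref{app_Y}.

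\begin{prop}\label{driven}
Under the assumptions of Theorem~\ref{main}, let $X$ be an adapted c\`adl\`ag process in $\cL_M$ that starts from $X_0$ and moves only by jumps of size $+1$ at some of the times $T^k$. Then the second line of~\eqref{sde} has a unique adapted c\`adl\`ag solution $Y$, and $\sup_{t\le T}|Y_t|$ has finite moments of all orders. If $(X',Y')$ is another such pair, then almost surely $Y=Y'$ on every interval $[0,t]$ on which $X=X'$.
\end{prop}

The proof of Theorem~\ref{main} has three steps.
\begin{itemize}
\item At a fixed time, the rate~\eqref{rate} is Lipschitz with respect to the probability that two states differ (Section~\ref{sec_key}).
\item Consequently, solving~\eqref{sde} amounts to finding the fixed point of a contraction (Section~\ref{sec_sde}).
\item The statement on the Martingale Problem follows in the classical way (Section~\ref{sec_mp}).
\end{itemize}

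\subsection{A Lipschitz estimate for the jump rate}\label{sec_key}

\begin{lemma}\label{key}
On any probability space, let $(X,\xi)$ and $(X',\xi')$ be random variables in $\cL_M\times[\uf,\of]$. For $\ell:\cL_M\to[0,\ol]$, set
$$R=\frac{\ell(X)\,\xi}{\E[\xi|X]},\qquad R'=\frac{\ell(X')\,\xi'}{\E[\xi'|X']}.$$
Then $\E|R-R'|\le3c\,\P\big((X,\xi)\ne(X',\xi')\big)$.
\end{lemma}

\begin{proof}
Write $\E[\xi|X]=g(X)$ and $\E[\xi'|X']=g'(X')$ with $g,g':\cL_M\to[\uf,\of]$. Let $\varepsilon(x)$ be the sign of $g'(x)-g(x)$, and
$$D=\varepsilon(X)\big(R-\ell(X)\big)-\varepsilon(X')\big(R'-\ell(X')\big).$$
Since $\E[R|X]=\ell(X)$ and $\E[R'|X']=\ell(X')$, we have $\E[D]=0$. Where $(X,\xi)=(X',\xi')$, we have $D=\varepsilon(X)(R-R')=|R-R'|$. Elsewhere $|R-R'|-D\le3c$, because $R$, $R'$ and $\ell$ take values in $[0,c]$. Taking the expectation of $|R-R'|-D$ gives the result.
\end{proof}

\subsection{Existence and uniqueness of a solution to~\eqref{sde}}\label{sec_sde}

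Let $\cH$ be the set of predictable processes $\Lambda:\Omega\times[0,T]\to[0,c]$, identified when they agree $\P\otimes dt$-almost everywhere. It is a closed subset of an $L^1$ space, and is thus complete for the norm
$$\|\Lambda\|=\int_0^Te^{-6ct}\,\E|\Lambda_t|\,dt.$$
For $\Lambda\in\cH$, we set
\begin{equation}\label{thin}
X^\Lambda_t=M\wedge\Big(X_0+\sum_{k,\,T^k\le t}\ind{cU^k\le\Lambda_{T^k}}\Big),\qquad\Phi(\Lambda)=\cI(X^\Lambda,Y^\Lambda)\in\cH,
\end{equation}
where $Y^\Lambda$ is associated with $X^\Lambda$ by Proposition~\ref{driven}. The pairs built from $\Lambda$ and $\Lambda'$ agree until a point $(T^k,U^k)$ is accepted by one intensity and rejected by the other. By~\eqref{comp},
\begin{align}\label{coupling}
\P\big(\exists s\le t:(X^\Lambda_s,Y^\Lambda_s)\ne(X^{\Lambda'}_s,Y^{\Lambda'}_s)\big)
&\le\E\sum_{k,\,T^k\le t}\big|\ind{cU^k\le\Lambda_{T^k}}-\ind{cU^k\le\Lambda'_{T^k}}\big|\nonumber\\
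&\le\int_0^t\E|\Lambda_s-\Lambda'_s|\,ds.
\end{align}
In particular, $(X^\Lambda,Y^\Lambda)$ does not depend on the representative of $\Lambda$. We apply Lemma~\ref{key} to $(X^\Lambda_{t-},f(Y^\Lambda_{t-}))$ and $(X^{\Lambda'}_{t-},f(Y^{\Lambda'}_{t-}))$, with $\ell=\lambda(t-,\cdot)$. Together with~\eqref{coupling}, it gives
$$\E|\Phi(\Lambda)_t-\Phi(\Lambda')_t|\le3c\int_0^t\E|\Lambda_s-\Lambda'_s|\,ds.$$
We multiply by $e^{-6ct}$ and integrate. Since $3c\int_s^Te^{-6ct}dt\le\frac12e^{-6cs}$, we get
$$\|\Phi(\Lambda)-\Phi(\Lambda')\|\le\tfrac12\|\Lambda-\Lambda'\|.$$
Therefore $\Phi$ has a unique fixed point $\Lambda^*$.

The pair $(X,Y)=(X^{\Lambda^*},Y^{\Lambda^*})$ solves~\eqref{sde} on $[0,T]$. Indeed, $\cI(X,Y)$ is a representative of $\Lambda^*$, and it vanishes when $X_{t-}=M$, so the truncation in~\eqref{thin} almost surely has no effect. Conversely, let $(X,Y)$ be any solution and put $\Lambda=\cI(X,Y)$. Then $(X,Y)=(X^\Lambda,Y^\Lambda)$, so $\Phi(\Lambda)=\Lambda$ and $\Lambda=\Lambda^*$. This proves existence and pathwise uniqueness on every space that carries the data. Performing the construction in the filtration generated by the data shows that the solution is strong.

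To go beyond $T$, take $T'>T$ and let $c'\ge c$ be the constant defined as $c$ with $T'$ in place of $T$. The bound~\eqref{coupling} remains true for intensities in $[0,c']$. The same argument therefore applies on $[0,T']$, with $c'$ in the definition of $\cH$, in the norm and in Lemma~\ref{key}. By uniqueness these solutions are consistent, and they define the solution on $\R_+$.

\subsection{Existence and uniqueness of a solution to~\eqref{mp}}\label{sec_mp}

Let $(X,Y)$ be the solution of~\eqref{sde}, let $\Qb$ be its law on $E$, and let $h\in\cC^{0,2}$. By~\eqref{comp}, $X$ has intensity $\cI(X,Y)$. By It\^o's formula between the jump times, \eqref{mp} is equal to the local martingale
\begin{multline*}
\int_0^t\sigma(s,X_s,Y_s)\partial_yh(X_s,Y_s)dW_s\\
+\int_0^t\big[h(X_{s-}+1,Y_{s-}+\gamma(s-,X_{s-},Y_{s-}))-h(X_{s-},Y_{s-})\big]\big(dX_s-\cI(X,Y)_s\,ds\big).
\end{multline*}
The exit times of $Y$ from $[-n,n]$ localize it. When $h$ and $\partial_yh$ have polynomial growth, it is a martingale by the moment bound of Proposition~\ref{driven}. These properties pass to the filtration of $(X,Y)$, to which~\eqref{mp} is adapted. Hence $\Qb$ solves the Martingale Problem.

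For uniqueness, we use the equivalence between martingale problems and weak solutions of SDEs with given Borel coefficients \citep[Theorems~II.2.42 and~III.2.26]{JS}. For the jump coefficient $\ind{cu\le r(t,x,y)}\,(1,\gamma(t-,x,y))$, it reads as follows.
\begin{quote}
\emph{Let $r:[0,T]\times\cL_M\times\R\to[0,c]$ be Borel. Let $\Q$ be a probability on $E$ that solves the Martingale Problem with the jump rate in~\eqref{mp} replaced by $r(s,X_{s-},Y_{s-})$. Then, on some space carrying the data, there is an adapted process $(X',Y')$ with law $\Q$ that satisfies~\eqref{sde} with the rate $r(t,X'_{t-},Y'_{t-})$ in place of $\cI(X',Y')_t$.}
\end{quote}
Let $\Q$ solve~\eqref{mp}. We apply this result to $r(t,x,y)=\lambda(t-,x)f(y)/\varphi(t,x)$, where $\varphi$ is computed under $\Q$ as in~\eqref{defI}. Since $(X',Y')$ has law $\Q$, we have $r(t,X'_{t-},Y'_{t-})=\cI(X',Y')_t$, so $(X',Y')$ solves~\eqref{sde}. On the other hand, the strong solution of Section~\ref{sec_sde} is a measurable adapted function of the data, and the data have the same law on both spaces. Applied to the new data, this function gives a solution of~\eqref{sde} with law $\Qb$. By pathwise uniqueness on the new space, this solution is $(X',Y')$. Thus $\Q=\Qb$, and Theorem~\ref{main} is proved.\qed

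\subsection{Convergence speed of the particle system}\label{sec_speed}

We now take $N$ independent copies of the data, in their joint filtration. Let $(\bar X^i,\bar Y^i)$ be the solution of~\eqref{sde} for the $i$-th copy, and let $\bar\Lambda^i=\cI(\bar X^i,\bar Y^i)$. The particle $(X^{i,N},Y^{i,N})$ of \citet{ALL} solves the same equation with the same data, except that its jump rate is
\begin{equation}\label{ips}
\Lambda^{i,N}_t=\lambda(t-,X^{i,N}_{t-})f(Y^{i,N}_{t-})\,\frac{\sum_{j=1}^N\ind{X^{j,N}_{t-}=X^{i,N}_{t-}}}{\sum_{j=1}^Nf(Y^{j,N}_{t-})\ind{X^{j,N}_{t-}=X^{i,N}_{t-}}}.
\end{equation}
The system is built from one Poisson time to the next, as in Appendix~\ref{app_Y}. Let $\tau^i$ be the first time at which $X^{i,N}\ne\bar X^i$. Before $\tau^i$, we also have $Y^{i,N}=\bar Y^i$.

\begin{prop}\label{speed}
Under the assumptions of Theorem~\ref{main}, and whatever the law of $X_0$,
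$$\P(\tau^1\le T)\le\frac{e^{3cT}-1}{3}\sqrt{\frac{M+1}{N}}.$$
\end{prop}

\begin{proof}
We follow the coupling scheme of \citet{Sznitman}. Fix $t\le T$, and let $\hat\Lambda^i_t$ be the expression~\eqref{ips} evaluated on the independent processes $(\bar X^j,\bar Y^j)$. For each $\omega$, Lemma~\ref{key} on the space $\{1,\dots,N\}$ with the uniform probability gives
\begin{equation}\label{speed1}
\frac1N\sum_{i=1}^N|\Lambda^{i,N}_t-\hat\Lambda^i_t|\le\frac{3c}N\sum_{i=1}^N\ind{\tau^i\le t}.
\end{equation}
Among the indices $i$ such that $\bar X^i_{t-}=x$, the differences $\bar\Lambda^i_t-\hat\Lambda^i_t$ all have the same sign, and the $\hat\Lambda^i_t$ have average $\lambda(t-,x)$. Hence
$$\sum_{i=1}^N|\bar\Lambda^i_t-\hat\Lambda^i_t|=\sum_{x\in\cL_M}\Big|\sum_{i=1}^N\ind{\bar X^i_{t-}=x}\big(\bar\Lambda^i_t-\lambda(t-,x)\big)\Big|.$$
The terms of the inner sum are i.i.d., they are centered by~\eqref{calib}, and their variance is at most $c^2\P(\bar X^1_{t-}=x)$. Using the Cauchy-Schwarz inequality twice, we get
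\begin{equation}\label{speed2}
\frac1N\sum_{i=1}^N\E|\bar\Lambda^i_t-\hat\Lambda^i_t|\le\frac c{\sqrt N}\sum_{x\in\cL_M}\sqrt{\P(\bar X^1_{t-}=x)}\le c\sqrt{\frac{M+1}N}.
\end{equation}
The $\tau^i$ have the same law, so \eqref{coupling}, \eqref{speed1} and~\eqref{speed2} yield
$$\P(\tau^1\le t)\le\int_0^t\Big(3c\,\P(\tau^1\le s)+c\sqrt{\tfrac{M+1}N}\Big)ds.$$
Gronwall's lemma gives the stated bound.
\end{proof}

In particular, for a measurable $F:E\to[-1,1]$, comparison with the independent copies gives
$$\E\Big|\frac1N\sum_{i=1}^NF(X^{i,N},Y^{i,N})-\int_EF\,d\Qb\Big|\le2\P(\tau^1\le T)+\frac1{\sqrt N}=O\Big(\frac1{\sqrt N}\Big).$$

\section{Conclusion}

When the intensity process is taken as the unknown, the calibration identity holds along the whole Picard iteration and makes it contract. The well-posedness of the SLI model then follows from Banach's theorem. Applied to the empirical measure, the same estimate gives the Monte-Carlo rate for the particle method, including for a basket that starts with no default.

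\appendix
\section{Proof of Proposition~\ref{driven}}\label{app_Y}

To start the diffusion from a random time and position, we use the following form of the Yamada-Watanabe theorem, due to \citet{Kallenberg}. If an It\^o equation has weak existence and pathwise uniqueness from each deterministic point, there is a Borel map $G$ such that, for every Brownian motion $B$ and initial variable $\zeta$ on a filtered space, $G(\zeta,B)$ is the unique solution starting from $\zeta$. By Hypothesis~\ref{hyp}, this applies to the equation without jumps for the triple $(t,x,y)$, in which $x$ is constant and $b,\sigma$ are extended by $0$ outside their domain. We keep the letter $G$ for the $y$-component.

Set $T^0=0$. The process $B^k=W_{T^k+\cdot}-W_{T^k}$ is an $(\cF_{T^k+t})_{t\ge0}$-Brownian motion, and the recursion
\begin{align*}
Y_t&=G\big((T^k,X_{T^k},Y_{T^k}),B^k\big)_{t-T^k},\qquad T^k\le t<T^{k+1},\\
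Y_{T^{k+1}}&=Y_{T^{k+1}-}+\gamma(T^{k+1}-,X_{T^k},Y_{T^{k+1}-})\,(X_{T^{k+1}}-X_{T^k})
\end{align*}
defines a solution. Every solution satisfies this recursion. Indeed, a solution of the equation without jumps that is given up to a stopping time can be continued by means of $G$, so pathwise uniqueness applies to it. The recursion also shows, by induction on $k$, that $Y=Y'$ as long as $X=X'$.

For the moments, let $p\ge2$, $\theta_n=\inf\{t:|Y_t|\ge n\}$ and $m_n(t)=\E[\sup_{s\le t\wedge\theta_n}|Y_s|^p]$. We bound the drift by H\"older's inequality and the Brownian integral by the Burkholder-Davis-Gundy inequality. The jump part has at most $M$ terms, and we bound it by H\"older's inequality and~\eqref{comp}. The linear growth of the coefficients then gives, for $t\le T$ and a constant $C$ independent of $n$,
$$m_n(t)\le C\Big(1+\E|Y_0|^p+\E\int_0^{t\wedge\theta_n}|Y_s|^pds\Big).$$
The last expectation is finite and at most $\int_0^tm_n(s)ds$. Gronwall's lemma bounds $m_n(T)$ uniformly in $n$, and we let $n\to\infty$.\qed

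\section{The starting time in Hypothesis~\ref{hyp}}\label{app_time}

This example shows that well-posedness from time $0$ alone is not enough. Take $M=1$, $T=2$, $X_0=0$, $f=1$, $\lambda(\cdot,0)=1$, $\sigma=0$, $\gamma(t,x,y)=-y$, and
$$b(t,x,y)=\begin{cases}-1&\text{if }y<-t\text{ or }0<y<t-1,\\ \phantom{-}1&\text{otherwise.}\end{cases}$$
From time $0$, the only solution of $y'=b$ is $y_0+t$ if $y_0\ge0$, and $y_0-t$ if $y_0<0$. There is no solution from $(s,0)$ when $s>1$. Indeed, $yb\le0$ near this point, so $y$ would stay at $0$ for a while, although $b=1$ there. Now $X$ jumps at time $T^1$ and sends $Y$ to $0$. Since $\P(1<T^1<2)>0$, Equation~\eqref{sde} has no solution.

\end{document}
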